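# Backbone and Spectral Dimensions of Eden Trees: Rigorous Bounds and Exact Values

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that the density of branches of an Eden tree that survive for $h$ generations is at most of order $(\log h/h)^{(d-1)/(d+1)}$, in every dimension $d\ge2$ and with no scaling hypothesis. It follows that the backbone dimension is at most $(d^2+1)/(d+1)$, the spectral dimension is at least $4d/(3d+1)$, and diffusion is anomalous. The estimate holds for general first-passage percolation, where it raises the known planar exponent from $1/8$ to $1/3$. For a solvable directed tree in two dimensions, we prove the exact values $4/3$, $5/4$ and $3/8$ of the backbone, spectral and diffusion exponents.

&nbsp;

When a cluster grows outwards and each new site remembers the site it grew from, the result is a tree that fills space. Drainage basins and the lineages in a spreading colony of cells have this form. The mass dimension says nothing about such a tree. Its transport properties depend instead on how quickly its branches cut each other off.

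The simplest example comes from the Eden model [1]. Diffusion on Eden trees was studied by Dhar and Ramaswamy [2] and by Nakanishi and Herrmann [3]. Manna and Dhar [4] argued that the backbone dimension $d_B$, the spectral dimension $\tilde d$ and the exponent $x$ of a walker's root mean square displacement are

$$d_B=d-\alpha,\qquad \tilde d=\frac{2(1+\alpha)}{2+\alpha},\qquad x=\frac1{2+\alpha},\qquad\text{where }\ \alpha=\frac{d-1}{z}. \tag{1}$$

Here $z$ is the dynamical exponent, and $h^{-\alpha}$ is the fraction of trees grown from a layer that survive to height $h$. The planar KPZ value $z=3/2$ gives $4/3$, $5/4$ and $3/8$. Their derivation is a scaling argument.

Much less has been proved. The size of the backbone is the highways and byways problem of Hammersley and Welsh [5]. In the plane, Ahlberg, Hanson and Hoffman [6] showed that its density vanishes. The best rate known to us is $R^{-1/8}\log^2R$ at radius $R$, proved for planar bond weights by Dembin, Elboim and Peled [7, Theorem 1.4]. In general dimension there are finiteness theorems without rates [8], and sharp estimates under unproved assumptions [9]. The exponent $1/(d+1)$ appears in bounds on the wandering of a single geodesic [10], but these do not show that branches die. Recent preprints announce strict convexity and curvature of the planar limit shape [11]. We use neither, and we know the draft on curvature only at second hand.

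In this paper we show that the values given by (1) at $z=d+1$ are rigorous bounds for the Eden tree itself:

$$d_B\le\frac{d^2+1}{d+1},\qquad \tilde d\ge\frac{4d}{3d+1},\qquad x\le\frac{d+1}{3d+1}. \tag{2}$$

These are $5/3$, $8/7$, $3/7$ for $d=2$, and $5/2$, $6/5$, $2/5$ for $d=3$. To our knowledge, this is the first unconditional power bound on the backbone for $d\ge3$, and the first on $\tilde d$ and $x$ in any dimension. We then derive the formulas for $\tilde d$ and $x$ in (1) from two geometric estimates, and obtain all three exact planar values for the corner growth tree. We do not prove the exact values for the Eden tree itself.

We define the model through infection times. The seed is a single site or a coordinate hyperplane of $\mathbb Z^d$. Each site carries an independent exponential weight $\tau_y$. The time $T(y)$ is the least total weight of a path from the seed to $y$, so that $T=0$ on the seed and elsewhere

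$$T(y)=\tau_y+\min_{u\sim y}T(u).$$

The minimizing neighbour is the *parent* of $y$. Since exponential clocks have no memory, this is the Bond Eden Tree of [4].

Our proof of (2) allows any absolutely continuous weight law on $(0,\infty)$ with a finite exponential moment. It also covers the *bond model*, in which $T(y)=\min_{u\sim y}[T(u)+\tau_{uy}]$. The weights of a path are those of its sites other than the first, or of its bonds. Constants $c,C$ depend only on $d$ and the weight law, and $|y|$ is the $\ell^1$ norm.

Let $D(v)$ be the set of descendants of $v$, including $v$. Let $D_k(v)$ consist of those at most $k$ generations below $v$. The *burning time* $H(v)$ is the length of the longest line of descent from $v$. For a point seed, the backbone mass $M_R$ is the number of sites within Euclidean distance $R$ of the seed that have a descendant at distance at least $R$. For a layer seed, $N_h$ is the probability that the tree of a given seed site reaches height $h$.

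Put $a=(d-1)/(d+1)$. Our main result is that *for either seed, every $h\ge2$, and every cube $\Lambda$ of side at least $h$,*

$$\mathbb E\,\#\{v\in\Lambda:H(v)\ge h\}\le C|\Lambda|\left(\frac{\log h}{h}\right)^{a}. \tag{3}$$

*Moreover, for $h,R\ge2$,*

$$N_h\le C\left(\frac{\log h}{h}\right)^{a},\qquad \mathbb E\,M_R\le CR^{\,d-a}(\log R)^a. \tag{4}$$

The sites counted in [7] lie in $[-R,R]^2$ and have $H\ge R$. Thus (3) replaces their rate by $(\log R/R)^{1/3}$, under the same hypotheses on the weights.

All three bounds follow from the fact that a long branch is unlikely to be thin. Set

$$w=(h/\log h)^{1/(d+1)},\qquad n=\lfloor c_0hw^{d-1}\rfloor .$$

We shall show that *there are a constant $c_0>0$ and an integer $K\ge1$ such that, for all large $h$ and every site $v$,*

$$\mathbb P\big(H(v)\ge h\big)\le4\,\mathbb P\big(|D_{Kh}(v)|>n\big)+4/h. \tag{5}$$

The idea is to slow down the descendants of $v$ slightly. A thin branch involves few weights, so its probability hardly changes. But if the slowed branch still survives, it has resisted a delay of order $w$, and the original branch must have been at least that wide.

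Perturbations of this kind are used in [7,10], and for percolation clusters in [12]. The closest is that of Amir, Elboim and Kozma [13], who adaptively speed up one species in a planar competition model. We slow a branch down instead, compare rare events by a likelihood ratio, and measure width by volume. No planarity is then needed.

It suffices to prove (5) for finite seeds, with uniform constants. Indeed, if the hyperplane is replaced by its intersections with growing cubes, the parent of each site is eventually the correct one, and both events in (5) depend on finitely many parents.

We first construct the slowed growth. Write each weight as $\tau=\varphi(g)$, with $g$ a standard Gaussian and $\varphi$ strictly increasing. Put

$$\varepsilon=w/h,\qquad \tau^+=\varphi(g+\varepsilon).$$

Run the growth in order of infection times, seed sites first. When a site is infected it *reads*, in a fixed order, the unread weights of its non-seed neighbours (or of its bonds, in the bond model). A weight is *marked* if the site reading it belongs to $D_h(v)$ in the forest being grown, and fewer than $2dn$ weights have been marked before. The values already read determine which weight is read next and whether it is marked.

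In the slowed growth, every marked weight takes the value $\tau^+$ instead of $\tau$. Primes will refer to this growth. It is the ordinary growth for weights $\tau'$ with $\tau\le\tau'\le\tau^+$, and so $T'\ge T$.

Consider the event

$$\mathcal E=\{H(v)\ge h,\ |D_h(v)|\le n\},$$

and its counterpart $\mathcal E'$. Once all sites within distance $h$ of $v$ are infected, $\mathcal E$ is decided and all marked weights have been read. In order of reading, the Gaussians of the ordinary growth are independent and standard. Those of the slowed growth differ only by a shift $\varepsilon$ at each marked reading. Hence

$$\mathbb P(\mathcal E')=\mathbb E[Z\,1_{\mathcal E}],\qquad Z=\exp(\varepsilon S-m\varepsilon^2/2),$$

where $m\le2dn$ is the number of marked weights in the ordinary growth and $S$ is the sum of their Gaussians.

The exponential martingale gives $\mathbb P(S<-s)\le\exp(-s^2/4dn)$. We require $c_0\le1/(16d)$, so that $dn\varepsilon^2\le1/(16\log h)$. Then $Z<1/e$ forces $S<-1/(2\varepsilon)$, which has probability at most $1/h$. Therefore

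$$\mathbb P(\mathcal E)\le e\,\mathbb P(\mathcal E')+1/h. \tag{6}$$

Next we discard atypical weights. Put $\ell=(\log h)^2$. There are constants $\delta,b>0$ such that, for large $h$, the following both hold with probability at least $1-1/h$.

(a) Along every self-avoiding path of $k\ge h/3$ steps that starts within distance $h$ of $v$, we have $\sum\tau\ge\delta k$ and $\sum(\tau^+-\tau)\ge\delta\varepsilon k$.

(b) For all $y,u$ within distance $2h$ of $v$, a fixed shortest lattice path from $y$ to $u$ has $\sum\tau^+\le b|y-u|+\ell$.

To prove (a), note that the monotone function $\varphi$ is differentiable almost everywhere. The set where its derivative vanishes has an image of measure zero. By absolute continuity of the weight law, the derivative at $g$ is therefore almost surely positive.

Call a weight bad if $\tau<2\delta$ or $\tau^+-\tau<2\delta\varepsilon$. We can fix $\delta$ so that, for all small $\varepsilon$, a weight is bad with probability at most $(8d)^{-2}$. The probability that some self-avoiding $k$-step path from a given site has at least $k/2$ bad weights is then at most $(2d)^k2^k(8d)^{-k}=2^{-k}$. Summing over $k$ and over starting sites gives (a).

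To prove (b), use the Cauchy–Schwarz inequality:

$$\mathbb E\,e^{\theta\tau^+}=\mathbb E\,e^{\theta\tau+\varepsilon g-\varepsilon^2/2}\le(\mathbb E\,e^{2\theta\tau})^{1/2}e^{\varepsilon^2/2}.$$

For a small fixed $\theta>0$ this is at most $e^{\theta b}$, for some constant $b$. Each of the $O(h^{2d})$ paths then violates (b) with probability at most $e^{-\theta\ell}$.

It follows from (b) that, within distance $2h$ of $v$,

$$|T(y)-T(u)|\le b|y-u|+\ell,\qquad |T'(y)-T'(u)|\le b|y-u|+\ell. \tag{7}$$

We also need the fact that the delay never leaves the original branch:

$$T'(u)=T(u)\qquad\text{for all }u\notin D(v). \tag{8}$$

The ancestral line of such a site $u$ avoids $v$. We show by induction along this line that each of its sites $y$ has $T'(y)=T(y)$ and lies outside $D'(v)$. This is clear for its seed site. Suppose it holds for the parent $p$ of $y$. Since $T'\ge T$ and $T'(p)=T(p)$, the weight of the step from $p$ to $y$ is read by $p$ in the slowed growth too. It is therefore not marked. The route through $p$ keeps its time, and no competing route has become faster. So $y$ keeps its time and its parent, and $y\notin D'(v)$ because $y\ne v$. This proves (8).

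Now suppose that $\mathcal E'$, (a) and (b) all hold. Let $v=y_0,y_1,\dots,y_h$ be a line of descent in the slowed forest. The at most $n$ sites of $D'_h(v)$ read at most $2dn$ weights, so every weight along this line is marked. For $j\ge h/2$, summing over the first $j$ steps gives

$$T'(y_j)-T(y_j)\ \ge\ T'(v)-T(v)+\sum(\tau^+-\tau)\ \ge\ \delta w/2. \tag{9}$$

Put $\rho=\delta w/(8b)$. If some $u\notin D(v)$ had $|u-y_j|\le\rho$, then (7) and (8) would give

$$T'(y_j)-T(y_j)\le\delta w/4+2\ell .$$

This contradicts (9) for large $h$. Hence $D(v)$ contains the ball of radius $\rho$ around $y_j$ for every $j\ge h/2$.

Let $i=\lceil h/2\rceil$. By (a), $T'(y_h)-T'(y_i)\ge\delta h/3$, and so $|y_h-y_i|\ge\delta h/(4b)$ by (7). Choose sites $y_j$, $j\ge i$, whose distances from $y_i$ are the successive multiples of $\lfloor2\rho\rfloor+1$. There are at least $ch/w$ of them, and their balls are disjoint. Together the balls contain at least $c_1hw^{d-1}$ sites, where $c_1>0$ does not depend on $c_0$.

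Each site $u$ of these balls has $T(u)-T(v)\le3bh$ by (7). By (a), it is at most $Kh$ generations below $v$, with $K=\lceil3b/\delta\rceil$. Taking $c_0=\min\{c_1/2,\,1/(16d)\}$, we obtain

$$\mathbb P(\mathcal E')\le\mathbb P(|D_{Kh}(v)|>n)+1/h .$$

Finally, $H(v)\ge h$ implies that either $\mathcal E$ holds or $|D_{Kh}(v)|>n$. Together with (6) and $1+e<4$, this proves (5).

The bounds (3) and (4) now follow by counting, and we may assume that $h$ is large. A site belongs to $D_{Kh}(v)$ for at most $Kh+1$ sites $v$. Hence

$$\sum_{v\in\Lambda}|D_{Kh}(v)|\le Ch|\Lambda| .$$

Apply Markov's inequality in (5) and sum over $v\in\Lambda$. Since $h/n\le Cw^{-(d-1)}=C(\log h/h)^a$ and $a<1$, this gives (3).

For a layer seed, the trees of different seed sites are disjoint. Translation invariance along the layer gives $\mathbb E|D_{Kh}(v)|\le2Kh+1$ for a seed site $v$, and the bound on $N_h$ follows in the same way.

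For a point seed, a backbone site at distance between $R-2h$ and $R-h$ has $H\ge h$. This shell is covered by $C(R/h)^{d-1}$ cubes of side $h$. By (3), it contains on average at most $CR^{d-1}h^{1-a}(\log h)^a$ backbone sites. The outermost shell, of thickness 2, has $O(R^{d-1})$ sites. Summing over dyadic $h\le R$ completes the proof of (4), and of the first inequality in (2).

We turn to the spectral dimension and to diffusion, which are properties of the bulk. View the forest from a uniformly chosen site of a cube, and let the side of the cube tend to infinity. By compactness there are subsequential local limits, which we call *bulk states*. Each is a translation-invariant random forest on $\mathbb Z^d$ in which every site has a parent. Our bounds hold for all of them.

For any such invariant forest, let $\mathrm{dist}$ be the distance along the forest and $\Delta\ge0$ its graph Laplacian. Let $X_t$ be the walk from $0$ that crosses each adjacent bond of the forest at rate one. Define a measure $\mu$ by $\int f\,d\mu=\mathbb E\,f(\Delta)(0,0)$, and put $F(\lambda)=\mu[0,\lambda)$.

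The expected eigenvalue distribution of the forest restricted to a large cube converges weakly to $\mu$, because its moments converge. Thus $F(\omega^2)$ is the fraction of vibrational modes with frequency below $\omega$. The spectral dimension is defined by $F(\lambda)\approx\lambda^{\tilde d/2}$.

We claim that *if an invariant forest has $\mathbb P(H(0)\ge h)\le\eta$, with $h\ge1$ an integer and $0<\eta\le1$, then*

$$F\!\left(\frac{\eta}{4dh^2}\right)\le\frac{2\eta}{h},\qquad \mathbb E\,\mathrm{dist}(0,X_t)^2\le C(h^2+\eta t). \tag{10}$$

The first inequality is a rigorous form of the decimation by burning time in [4]. Restrict the forest to a large cube $\Lambda$. Sites whose parents lie outside become roots, and there are $o(|\Lambda|)$ of them. We continue to compute $H$ in the full forest.

Cut the bond to the parent of every site that has $H\ge h$ and whose depth below its root is congruent to $j$ modulo $h$. With the best choice of $j$, the expected number of cuts is at most $\eta|\Lambda|/h$. In a line of descent $v_0,\dots,v_{2h}$, the sites $v_1,\dots,v_h$ have $H\ge h$ and cover all residues. So every remaining piece has height less than $2h$.

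Next put $M=h/\eta$. As long as some site other than the top of a piece has at least $M$ descendants within its piece, take a lowest such site and cut the bond to its parent. Each cut separates at least $M$ sites, so there are at most $\eta|\Lambda|/h$ further cuts. A site has at most $2d-1$ children, so every final piece has at most $2dM$ sites.

If $f$ has mean zero on a piece $P$ with top site $r$, the Cauchy–Schwarz inequality along the paths to $r$ gives

$$\sum_{y\in P}f(y)^2\le\sum_{y\in P}\big(f(y)-f(r)\big)^2\le2dM\cdot2h\sum_{\text{bonds }yu\text{ of }P}\big(f(y)-f(u)\big)^2 .$$

By the min-max principle, the number of eigenvalues below $1/(4dhM)$ is at most the number of pieces. Letting $\Lambda$ grow proves the first inequality in (10).

For the second, we use the theorem of Naor, Peres, Schramm and Sheffield [14] that trees have Markov type 2. It states that for every stationary reversible finite Markov chain $Y$, and every map $\Phi$ of its states into a tree,

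$$\mathbb E\,\mathrm{dist}(\Phi(Y_0),\Phi(Y_k))^2\le Ck\;\mathbb E\,\mathrm{dist}(\Phi(Y_0),\Phi(Y_1))^2,$$

with $C$ universal. Its use to prove subdiffusivity follows Lee [15].

In the restricted forest, let $\Phi(y)$ be the first site on the ancestral line of $y$, starting from $y$ itself, that is a root or has $H\ge h$. Then $\mathrm{dist}(y,\Phi(y))\le h$. The images of $y$ and its parent coincide if $H(y)<h$, and are neighbours otherwise.

Let $Y$ have transition matrix $I-\Delta/2d$, for the Laplacian of the restricted forest, and start uniformly in $\Lambda$. Averaged over the forest, the mean square of one step of $\Phi(Y)$ is at most $\eta/d$. Applying the theorem to each component gives

$$\mathbb E\,\mathrm{dist}(Y_0,Y_k)^2\le C(h^2+\eta k).$$

Take $k$ to be Poisson with mean $2dt$ and let $\Lambda$ grow. Fatou's lemma completes the proof of (10).

The event $\{H(0)\ge h\}$ is local, so by (3) we may take $\eta=C(\log h/h)^a$ for large $h$ in any bulk state. Choose $h$ with $\eta/(4dh^2)$ just above $\lambda$ in the first inequality of (10), and with $h^2$ of order $\eta t$ in the second. We conclude that *every bulk state of the Eden tree satisfies, for $\lambda\le1/2$ and $t\ge2$,*

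$$F(\lambda)\le C\lambda^{2d/(3d+1)}\log\frac1\lambda,\qquad \big(\mathbb E\,\mathrm{dist}(0,X_t)^2\big)^{1/2}\le Ct^{(d+1)/(3d+1)}\log t. \tag{11}$$

Since $|X_t|\le\mathrm{dist}(0,X_t)$, this completes the proof of (2). In particular, diffusion is slower than normal by a power of $t$ in every dimension.

The estimates (10) are sharp when the widths of branches match their density. Write $A\asymp B$ if the ratio is bounded above and below by positive constants. *Suppose that an invariant forest satisfies, for some $\alpha>0$, all $h\ge1$ and all $1\le s\le r$,*

$$\mathbb P(H(0)\ge h)\le Ch^{-\alpha},\qquad \mathbb E\,\#\{y:\mathrm{dist}(0,y)\le r,\ |y|\le s\}\le Csr^{\alpha}. \tag{12}$$

*Put $\nu=(1+\alpha)/(2+\alpha)$, and let $\bar p(t)=\mathbb P(X_t=0)$, averaged over the forest. Then, for small $\lambda$ and large $t$,*

$$F(\lambda)\asymp\lambda^{\nu},\qquad \bar p(t)\asymp t^{-\nu},\qquad \big(\mathbb E|X_t|^2\big)^{1/2}\asymp t^{1/(2+\alpha)}. \tag{13}$$

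These are the last two formulas of (1), with no logarithmic corrections. The constants now depend also on $\alpha$ and on those in (12).

Put $h_t=t^{1/(2+\alpha)}$. The first hypothesis and (10) give $F(\lambda)\le C\lambda^\nu$ and $\mathbb E\,\mathrm{dist}(0,X_t)^2\le Ch_t^2$. Hence also

$$\bar p(t)=\int e^{-\lambda t}d\mu(\lambda)\le Ct^{-\nu}=Ch_t^{-1-\alpha}.$$

For the lower bounds, the heat kernel of a fixed forest obeys $\sum_yp_t(0,y)^2=p_{2t}(0,0)$. Two applications of the Cauchy–Schwarz inequality then show that, for any set $U$ determined by the forest,

$$\mathbb P(X_t\in U)^2\le\bar p(2t)\,\mathbb E|U|. \tag{14}$$

Fix $A\ge1$ so that $\mathrm{dist}(0,X_t)\le Ah_t$ with probability at least $3/4$. Let $U$ be the ball of that radius in the forest. Then (12) gives $\mathbb E|U|\le Ch_t^{1+\alpha}$, and (14) gives $\bar p(2t)\ge ct^{-\nu}$.

Now keep only the sites of $U$ with $|y|\le\gamma h_t$. The right side of (14) is at most $C\gamma A^\alpha$, which is below $1/16$ for a small fixed $\gamma$. So $|X_t|>\gamma h_t$ with probability at least $1/2$.

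Lastly, for any $B>0$,

$$\bar p(t)\le F(B/t)+e^{-B/2}\,\bar p(t/2).$$

A large fixed $B$ gives $F(B/t)\ge ct^{-\nu}$. This proves (13).

We can verify (12) for a directed version of the planar Eden tree. In the corner growth model, a site of the positive quadrant becomes eligible only when its left and lower neighbours in the quadrant are all infected. It is then infected at rate one. As in the Eden tree, we join it to the neighbour whose infection made it eligible. The result is the geodesic tree of exponential last-passage percolation.

Seen from a site receding in a fixed direction $\theta\in(0,\pi/2)$, this tree converges locally, after a reflection, to the invariant tree $\mathcal T_\theta$ of semi-infinite geodesics in direction $\theta$ [16]. We use three estimates of Balázs, Basu and Bhattacharjee [17], the third of which extends one in [18]. Constants are uniform for $\theta$ in compact subintervals.

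(i) In $\mathcal T_\theta$, $\mathbb P(H(0)\ge h)\le Ch^{-2/3}$ [17, Theorem 1.1].

(ii) During its first $r$ steps, the geodesic from a given site in direction $\theta$ deviates from the straight line in that direction by $kr^{2/3}$ or more, measured along antidiagonals, with probability at most $Ce^{-ck^3}$ [17, Proposition 1.5].

(iii) Let $I$ be a segment of length $m^{2/3}$ on the line $y_1+y_2=2m$, whose midpoint has $|y_1-y_2|\le5m/3$. Count the distinct paths traced between the lines $y_1+y_2=m/3$ and $y_1+y_2=2m/3$ by the geodesics from the origin to $I$. For large $m$ and $k_0\le k<m^{0.01}$, this number is at least $k$ with probability at most $C\exp(-ck^{1/128})$ [17, Proposition 1.6].

Estimate (i) is the first half of (12), with $\alpha=2/3$. For the second half, let $u(y)$ be the distance, measured along the antidiagonal, from $y$ to the line through $0$ in direction $\theta$. If $\mathrm{dist}(0,y)\le r$, the geodesics from $0$ and from $y$ meet within $r$ steps of each starting point. One of them has then deviated from its own line by at least $u(y)/2$. By (ii),

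$$\mathbb P(\mathrm{dist}(0,y)\le r)\le C\exp\big(-c\,u(y)^3/r^2\big).$$

The sum over one antidiagonal is at most $Cr^{2/3}$, and at most $2s+1$ antidiagonals meet $\{|y|\le s\}$. So (12) holds. *For every $\theta\in(0,\pi/2)$, the tree $\mathcal T_\theta$ therefore satisfies*

$$F(\omega^2)\asymp\omega^{5/4},\qquad \bar p(t)\asymp t^{-5/8},\qquad \big(\mathbb E|X_t|^2\big)^{1/2}\asymp t^{3/8}. \tag{15}$$

The backbone exponent of this model, away from the axes, is a more direct consequence of the same estimates. In the tree grown from the origin, let $M^*_R$ count the sites of $[R,2R]^2$ that have a descendant on the line $y_1+y_2=12R$. Then

$$\mathbb E\,M^*_R\asymp R^{4/3}. \tag{16}$$

For the upper bound, take $m=6R$. The descendants in question have both coordinates at least $R$, so they are covered by $O(R^{1/3})$ segments of the kind in (iii). For each segment the number of traced paths never exceeds $Cm^{2/3}$, so by (iii) its mean is bounded. Each traced path has $2R+1$ sites.

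For the lower bound, choose a large constant $k$, and $cR^{1/3}$ directions near the diagonal. We can arrange that tubes of width $kR^{2/3}$ around their rays are disjoint in the strip $2.75R\le y_1+y_2\le3.25R$, and lie there inside $[R,2R]^2$. By (ii), the semi-infinite geodesic from the origin in each direction stays in its tube across this strip with probability at least $1/2$. It then contributes at least $cR$ sites to $M_R^*$. This proves (16).

Equations (15) and (16) establish the three values predicted in [4] for the directed tree. For the undirected Eden tree, the bounds (2) are one-sided and are not expected to be sharp. One source of loss is (7), which allows the infection time to change by order $w$ over a transverse distance $w$. A better bound on this roughness would improve (2), and a proof of (12) with $\alpha=2/3$ would give the exact planar values of $\tilde d$ and $x$.

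**References**

[1.] M. Eden, Proc. Fourth Berkeley Symp. Math. Statist. Probab. **4** (1961) 223.

[2.] D. Dhar and R. Ramaswamy, Phys. Rev. Lett. **54** (1985) 1346.

[3.] H. Nakanishi and H. J. Herrmann, J. Phys. A **26** (1993) 4513.

[4.] S. S. Manna and D. Dhar, Phys. Rev. E **54** (1996) R3063.

[5.] J. M. Hammersley and D. J. A. Welsh, in *Bernoulli, Bayes, Laplace Anniversary Volume* (Springer, 1965), p. 61.

[6.] D. Ahlberg, J. Hanson and C. Hoffman, arXiv:2208.11576.

[7.] B. Dembin, D. Elboim and R. Peled, arXiv:2204.02332.

[8.] T. Antunović and E. B. Procaccia, arXiv:1410.4944; G. Brito, M. Damron and J. Hanson, arXiv:2003.03367.

[9.] K. S. Alexander, *Geodesics, bigeodesics, and coalescence in first passage percolation in general dimension*, Electron. J. Probab. **28** (2023).

[10.] C. Licea, C. M. Newman and M. S. T. Piza, Probab. Theory Relat. Fields **106** (1996) 559; B. Dembin, D. Elboim and R. Peled, arXiv:2307.01162.

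[11.] OpenAI, *Strict convexity and differentiability of the planar exponential first-passage limit shape*, preprint (2026); the draft *Fluctuations and curvature in planar first-passage percolation*, as described by M. Spece, arXiv:2612.47192.

[12.] C. M. Newman, J. Stat. Phys. **45** (1986) 359.

[13.] G. Amir, D. Elboim and G. Kozma, arXiv:2611.30382.

[14.] A. Naor, Y. Peres, O. Schramm and S. Sheffield, Duke Math. J. **134** (2006) 165.

[15.] J. R. Lee, arXiv:1701.01598.

[16.] P. A. Ferrari and L. P. R. Pimentel, Ann. Probab. **33** (2005) 1235; T. Seppäläinen, *The corner growth model with exponential weights*, in *Random Growth Models* (AMS, 2018).

[17.] M. Balázs, R. Basu and S. Bhattacharjee, arXiv:2308.07312.

[18.] R. Basu, C. Hoffman and A. Sly, arXiv:1811.04908.
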